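# Continuing the resonant families of a bisymmetrical quartic potential to arbitrarily high energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the resonant periodic orbits of the potential $V=\frac12(\omega_1^2x^2+\omega_2^2y^2)-\varepsilon x^2y^2$. Zotos followed their families numerically in five resonances, fitted their positions and periods, and reported that they end at finite energies. We prove that, for all frequencies and all coprime $n,m$, the symmetric $n:m$ family that does not touch the zero velocity curve contains orbits of every energy above its birth energy. The key step is a bound on the period of an orbit in terms of its number of self-intersections. We also obtain explicit bounds for the period that hold in all resonances, and the amplitude at high energy up to an exponentially small error. Finally, we find the leading term of the stability index at low energy, in closed form for all $1:m$ and $2:m$ resonances and for the $3:4$ resonance.

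**Keywords:** Hamiltonian systems; periodic orbits; global continuation; escape energy

## 1 Introduction

Families of periodic orbits organize the phase space of a Hamiltonian system, and a basic question about any family is how it ends. Global bifurcation theorems [1,2] can show that a family is unbounded, but they do not say whether its energy or its period grows. The period may diverge at a finite energy, a phenomenon known as a blue sky catastrophe [3]. In a potential with escape channels this is a real possibility, because an orbit can linger near a saddle or a Lyapunov orbit.

The harmonic oscillator with coupling $-\varepsilon x^2y^2$ is a standard model with four such channels [4,5]. Zotos [6] computed two families in each of the resonances $1:1$, $1:2$, $1:3$, $2:3$ and $3:4$. The orbits of one family touch the zero velocity curve and are mostly stable. Those of the other avoid it and are mostly unstable. He described their positions and periods by fitted formulas and reported a maximal energy for the families. For the unstable $1:2$, $1:3$ and $3:4$ families this is about $2.42$, $1.62$ and $1.40$ times the escape energy.

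The analytical results known to us cover limited ranges of energy. Averaging and normal forms treat low-order resonances near the origin [7–9]. On compact energy levels, orbits with prescribed winding numbers follow from a Poincaré–Birkhoff theorem [10]. Transversal foliations reach energies slightly above a saddle [11].

Here we continue the second kind of family through all energies, in every resonance. We use several known ideas:

- Nodal numbers are constant along branches of solutions [1,12].
- Self-intersection numbers are constant along families of closed geodesics [13]. Related invariants are used in celestial mechanics [14].
- A solution can be compared with its reflections, as in the method of moving planes [15].
- Monotone cyclic feedback systems have strong sign properties [16].

Our contribution is to combine the last two, so as to show that a long stay in one quadrant forces many self-intersections.

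Section 2 presents the system and the results. Section 3 treats the birth, period and stability of the families. Section 4 continues them beyond the escape energy, and Section 5 contains the discussion.

## 2 The Hamiltonian system and statement of the results

Rescaling $x$ and $y$, we may take $\varepsilon=1/2$. Then

$$H=\tfrac12(\dot x^2+\dot y^2+\omega_1^2x^2+\omega_2^2y^2-x^2y^2)=h,$$

$$\ddot x=(y^2-\omega_1^2)x,\qquad \ddot y=(x^2-\omega_2^2)y. \tag{1}$$

The escape energy is $h_{esc}=\omega_1^2\omega_2^2/(4\varepsilon)$, and we write $e=h/h_{esc}$. The theorems below are unaffected by the rescaling.

For an orbit not contained in a coordinate axis, put

$$x=\omega_2\sqrt{E_1}\sin\theta_1,\qquad \dot x=\omega_1\omega_2\sqrt{E_1}\cos\theta_1,$$
$$y=\omega_1\sqrt{E_2}\sin\theta_2,\qquad \dot y=\omega_1\omega_2\sqrt{E_2}\cos\theta_2 .$$

With $S=\sin^2\theta_1\sin^2\theta_2$, the equations and the energy become

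$$\dot\theta_1=\omega_1(1-SE_2),\qquad \dot\theta_2=\omega_2(1-SE_1),\qquad \dot E_i=\omega_iE_1E_2\frac{\partial S}{\partial\theta_i}, \tag{2}$$

$$e=E_1+E_2-SE_1E_2. \tag{3}$$

System (2) is analytic on all of $\mathbb R^4$ and preserves the signs of $E_1$ and $E_2$.

Let $n,m$ be coprime positive integers. An *$n:m$ orbit* is a periodic orbit on which $x$ has $2n$ zeros and $y$ has $2m$ zeros per minimal period $T$. The angles cross multiples of $\pi$ only upwards, so they gain $2\pi n$ and $2\pi m$ per period. We set

$$T_1=2\pi n/\omega_1,\qquad T_2=2\pi m/\omega_2 .$$

*Exact resonance* means $T_1=T_2$, that is, $\omega_1:\omega_2=n:m$.

### 2.1 Symmetric orbits

Call $t_0$ a *symmetric instant* if $\theta(t_0)\in\frac\pi2\mathbb Z^2$. Its *class* is $\frac2\pi\theta(t_0)$ modulo 2. By uniqueness of solutions, $\theta(t_0+t)-\theta(t_0)$ is then odd in $t$ and $E(t_0+t)$ is even. The instants of class $(1,1)$ are exactly the *rest points* $\dot x=\dot y=0$, where the orbit touches the zero velocity curve.

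Fix $\sigma\in\{0,1\}^2$ and solve (2) with $\theta(0)=\frac\pi2\sigma$ and $E(0)=(A,B)$. Let $\Omega$ be the open set of triples $(A,B,L)$, with $L>0$, for which the solution exists on $[0,L]$. Define

$$F(A,B,L)=\theta(L)-\theta(0)-\tfrac\pi2(n,m),\qquad Z=\{F=0,\ A\ge0,\ B\ge0\}.$$

At a point of $Z$, both $0$ and $L$ are symmetric instants. Hence

$$\theta(t+2L)=\theta(t)+\pi(n,m),\qquad E(t+2L)=E(t).$$

Suppose a time shift $\tau$ changes $\theta$ by a constant $\pi(j,k)\in\pi\mathbb Z^2$. Comparing mean rates gives $(j,k)=\frac{\tau}{2L}(n,m)$, so $\tau\in2L\mathbb Z$ by coprimality. Therefore a point of $Z$ with $A,B>0$ is an $n:m$ orbit of minimal period $T=4L$. Its symmetric instants are exactly the multiples of $L$, and their classes are $\sigma$ and $\sigma+(n,m)$.

We use two choices of $\sigma$.

- **Brake orbits:** $\sigma=(1,1)$.
- **Loop orbits:** $\sigma=(1,0)$ if $n$ is odd, and $\sigma=(0,0)$ if $n$ is even. These start perpendicularly from the $x$-axis, or from the origin. The class $(1,1)$ does not occur, so they have no rest point.

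Lemma 1 will show that $Z$ has exactly one point $z_0$ with $AB=0$, the *birth point*. The *family* $\mathcal C$ is the connected component of $Z$ containing $z_0$. It may have turning points and branch points. The brake and loop families are those labelled S and U in [6].

A *self-intersection* is an unordered pair of distinct times modulo $T$ at which the position $(x,y)$ is the same.

### 2.2 Results

**Theorem 1 (evolution).** *Let $\omega_1,\omega_2>0$ be arbitrary and let $n,m$ be coprime.*

*(a) The loop family is born at an energy $h_0\ge0$ and contains an $n:m$ orbit of every energy $h>h_0$. All its $n:m$ orbits have the same number $N$ of self-intersections, and their periods are bounded on every bounded range of energies. At exact resonance, $h_0=0$ and $N=2nm-n-m$.*

*(b) On the brake family, $h+T$ is unbounded. This family contains an orbit of every energy that lies above its birth energy and below $h_{esc}$.*

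*(c) Each family contains an orbit of every period strictly between $\max(T_1,T_2)$ and $T_1+T_2$.*

**Theorem 2 (period and amplitude).** *Every $n:m$ orbit, symmetric or not, satisfies*

$$T\ge\frac{T_1+T_2}{2}\left(1+\frac{e}{16+4e}\right). \tag{4}$$

*If $e<1$, it also satisfies*

$$T\le\sqrt{T_1T_2}\;\frac2\pi\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-e\sin^4\theta}}. \tag{5}$$

*For $\omega_1=\omega_2$, the $1:1$ straight-line orbit attains (5), and the $1:1$ loop attains (4) to first order in $e$.*

*As $h\to\infty$, uniformly over $n:m$ orbits,*

$$\max|x|=\frac{\sqrt{2h}}{\omega_1}+O\big(\exp(-c\sqrt h)\big),\qquad T\ge T_1+T_2-O(h^{-1/5}) \tag{6}$$

*for some $c>0$. The same amplitude formula holds for $y$, with $\omega_2$.*

For $n<m$, define rational numbers $G_{jk}$, $j,k\ge1$, by induction on $j+k$. Write $G=\sum G_{jk}U^jV^k$ and require

$$(nj-mk)\,G_{jk}=[U^jV^k]\,\big(UV+UG_U^2+VG_V^2\big), \tag{7}$$

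where brackets extract a coefficient. The factor $nj-mk$ first vanishes at $(j,k)=(m,n)$. Let $R_{n,m}$ be the right side of (7) at that index.

As in [6], the stability index S.I. is the trace of the monodromy matrix minus 2. An orbit is linearly stable if $|\mathrm{S.I.}|<2$ and unstable if $|\mathrm{S.I.}|>2$.

**Theorem 3 (stability).** *At exact resonance with $n<m$, as the birth point is approached,*

$$\mathrm{S.I.}=2\mp256\pi^2R_{n,m}\,m^{2m}n^{2n}\left(\frac e{32}\right)^{m+n}+O(e^{m+n+1}), \tag{8}$$

*with the upper sign for the brake family and the lower sign for the loop family. Moreover,*

$$R_{1,m}=\frac1{((m-1)!)^2},\qquad R_{2,m}=\frac1{((m-2)!!)^4},\qquad R_{3,4}=\frac{59}{300}.$$

*In all these resonances, brake orbits are therefore linearly stable and loop orbits unstable at all sufficiently small positive energies.*

## 3 The families of resonant periodic orbits

### 3.1 Birth and continuation

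**Lemma 1.** *For each $\sigma$, the set $Z$ has exactly one point $z_0$ with $AB=0$. At this point $4L=\max(T_1,T_2)$. Near it, $Z$ is an analytic half-arc whose other points have $A,B>0$.*

*Proof.* Exchanging $x$ and $y$ if necessary, assume $T_1\ge T_2$.

If $B=0$, then $\dot\theta_1=\omega_1$, so $F_1=0$ means $L=T_1/4$. Also, $\theta_2$ is the Prüfer angle of

$$-\ddot\eta+A\omega_2^2\sin^2\theta_1(t)\,\eta=\omega_2^2\eta .$$

Thus $F_2=0$ says that $\omega_2^2$ is the eigenvalue of a prescribed index on $[0,L]$, with Dirichlet or Neumann conditions at each end. At $A=0$ this eigenvalue is $(m\pi/2L)^2=\omega_2^2T_2^2/T_1^2\le\omega_2^2$. It increases strictly to infinity with $A$, because $\sin^2\theta_1$ has finitely many zeros. Hence there is exactly one solution $A_0\ge0$, and $A_0=0$ exactly when $T_1=T_2$.

If $A=0$ and $B>0$, then $F_2=0$ gives $L=T_2/4$, and (2) gives $F_1<0$. This proves uniqueness.

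At $z_0$ we have $\partial_LF_1=\omega_1$ and $\partial_AF_1=0$. The variational equation of $\theta_2$ has the source term $-\omega_2S$, so $\partial_AF_2<0$. Therefore $(F_1,F_2,B)$ are local coordinates, and $F=0$ is an analytic arc parametrized by $B$. If $A_0>0$, we are done.

At exact resonance, let $\bar S$ be the mean of $S$ along the harmonic motion. To first order, $F=0$ reads

$$4L/T_1-1=\bar SB=\bar SA .$$

So $A=B+O(B^2)$ is positive for small $B>0$. ∎

At exact resonance $e$ is therefore an analytic parameter near $z_0$, with

$$A=\tfrac e2+O(e^2),\qquad B=\tfrac e2+O(e^2),\qquad T=T_1\big(1+\tfrac12\bar Se+O(e^2)\big). \tag{9}$$

Here $\bar S=1/4$ if $n\ne m$. In the $1:1$ resonance, $\bar S=3/8$ for the brake family and $\bar S=1/8$ for the loop family.

The next lemma is a finite-dimensional form of the alternative in [1].

**Lemma 2.** *The family $\mathcal C$ is not compact.*

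*Proof.* Again assume $T_1\ge T_2$, and suppose that $\mathcal C$ is compact. The set $Z$ is semianalytic, hence locally connected. So $\mathcal C$ has an open neighbourhood $O$, with compact closure in $\Omega$, such that $Z\cap\partial O=\emptyset$.

Choose a coordinate box $W=\{|F|<\delta',\ |B|<2\delta\}\subset O$ around $z_0$, with $A>0$ at its point $F=0$, $B=\delta$. By Sard's theorem, $F$ has regular values $\gamma\to0$. Each $F^{-1}(\gamma)$ is a one-dimensional manifold, closed in $\Omega$, which meets $W$ in a single arc parametrized by $B$.

Follow this curve from the point $B=\delta$ of the arc, in the direction of increasing $B$. It either leaves every compact subset of $\Omega$ or closes up through the part $B<0$ of the arc. In both cases it has a first exit point $z_\gamma$ from $O\cap\{A>0,\ B>0\}$.

Every limit point of the $z_\gamma$ lies in $Z$, hence not on $\partial O$, and so has $AB=0$. By Lemma 1, $z_\gamma\to z_0$. For small $\gamma$, the point $z_\gamma$ therefore lies on the part $B<\delta$ of the arc. But the curve can reach that part only by first passing through $B<0$. This contradicts the choice of $z_\gamma$. ∎

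### 3.2 The period and the amplitude

In this subsection, $C$ and $c$ denote positive constants depending only on $\omega_1,\omega_2$.

**Lemma 3.** *Let $X=|x(t_0)|$ be the maximum of $|x|$ between two consecutive zeros on an $n:m$ orbit. Then $|x(t_0+s)|\ge X\cos\omega_1s$ for $|s|\le\pi/2\omega_1$, and*

$$\int_0^{\pi/2\omega_1}\cos^2(\omega_1s)\,y(t_0\pm s)^2\,ds\le\omega_1, \tag{10}$$

$$|\omega_1^2X^2-2h|\le C\exp(-cX). \tag{11}$$

*The same holds with the two coordinates exchanged.*

*Proof.* Take $t_0=0$ and $x(0)=X$. By (1),

$$x(t)=X\cos\omega_1t+\frac1{\omega_1}\int_0^t\sin\omega_1(t-s)\,y(s)^2x(s)\,ds .$$

Hence $x(t)\ge X\cos\omega_1t$ on $[0,\pi/2\omega_1]$. This interval does not extend past the next zero, so $x(\pi/2\omega_1)\le X$. Inserting the lower bound in the integral gives (10). Negative times are treated in the same way.

Reflecting $y$ and reversing time if necessary, assume $y_0=y(0)\ge0$ and $\dot y_0=\dot y(0)\ge0$. The same comparison gives

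$$y(s)\ge y_0\cos\omega_2s+(\dot y_0/\omega_2)\sin\omega_2s\qquad(0\le s\le\pi/2\omega_2).$$

So $y_0+\dot y_0\le C$ by (10).

If $X\ge4\omega_2$, then $x^2-\omega_2^2\ge X^2/9$ on $[0,\pi/3\omega_1]$. On that interval

$$y(s)\ge y_0\cosh(Xs/3)+(3\dot y_0/X)\sinh(Xs/3).$$

Now (10) gives $y_0+\dot y_0\le C\exp(-cX)$. Since $2h-\omega_1^2X^2=\dot y_0^2+(\omega_2^2-X^2)y_0^2$, we obtain (11). ∎

*Proof of Theorem 2.* Put $a=1-SE_2$ and $b=1-SE_1$. Then $a,b\le1$, and their integrals over a period are $T_1$ and $T_2$. By (3),

$$ab=1-eS,\qquad a+b\le2-eS. \tag{12}$$

Evaluating (3) at a zero of $x$ shows that $e>0$.

For the lower bound, expand $(\cos^2\theta_1+\cos^2\theta_2-1)^2\ge0$ to get

$$2S\ge(1-\cos^4\theta_1)+(1-\cos^4\theta_2)-1 .$$

Since $a\le1$,

$$\int_0^T(1-\cos^4\theta_1)\,dt\ge\int_0^T(1-\cos^4\theta_1)\,a\,dt=\tfrac58T_1,$$

and likewise for $\theta_2$. With $\bar T=(T_1+T_2)/2$, this gives $\int_0^T S\,dt\ge\frac58\bar T-\frac12T$. Integrating the inequality in (12), we find

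$$2\bar T\le2T-e\big(\tfrac58\bar T-\tfrac12T\big),$$

which is (4).

If $e<1$, then $ab>0$. Since $a=b=1$ on the axes, both are positive throughout. Put $f_i=(1-e\sin^4\theta_i)^{-1/2}$. From $2S\le\sin^4\theta_1+\sin^4\theta_2$ we get $abf_1f_2\ge1$. The Cauchy–Schwarz inequality then gives

$$T^2\le\int_0^T af_1\,dt\int_0^T bf_2\,dt,$$

which is (5). Equality holds on the straight-line orbit, where $\theta_1=\theta_2$ and $a=b$. The first-order sharpness of (4) follows from (9).

The amplitude formula in (6) follows from (11). For the period, Lemma 3 provides $2n$ disjoint time windows of length $\pi/\omega_1$ for $x$, and $2m$ disjoint windows of length $\pi/\omega_2$ for $y$. Their total length is $T_1+T_2$.

Suppose an $x$-window and a $y$-window overlap in an interval of length $\delta$. On its middle third both cosine factors are at least $c\delta$. For large $h$, Lemma 3 then gives $c\delta^5h\le2\omega_1$. Every overlap thus has length $O(h^{-1/5})$, which completes the proof of (6). ∎

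### 3.3 The stability index

We now prove (8). Rescale so that $\omega_1=n$ and $\omega_2=m$. Put $\nu=m+n\ge3$ and

$$\zeta_1=\frac{nx-i\dot x}{\sqrt{2n}},\qquad\zeta_2=\frac{my-i\dot y}{\sqrt{2m}},\qquad \zeta_j=\sqrt{I_j}\exp(i\phi_j).$$

A finite Birkhoff normalization, commuting with both reflections, gives

$$H=K_0(I_1,I_2)+2\,\mathrm{Re}\big(K_1\zeta_1^{2m}\bar\zeta_2^{2n}\big)+O(|\zeta|^{2\nu+2}),$$
$$K_0=nI_1+mI_2-\frac{I_1I_2}{2nm}+O(|I|^3).$$

To find $K_1$, we restrict $H$ to a complex Lagrangian surface. Similar complex solutions are used to compute threshold amplitudes in field theory [17]. Truncate $G$ at degree $\nu$, with $G_{mn}=0$, and consider

$$(\dot x,\dot y)=i\nabla\Big[\tfrac12(nx^2-my^2)-4G(U,V)\Big],\qquad U=x^2/4,\quad V=y^2/4 .$$

On this surface, by (7),

$$H=8\big(nUG_U-mVG_V-UV-UG_U^2-VG_V^2\big)=-8R_{n,m}U^mV^n+\text{higher terms}. \tag{13}$$

In the complexified normal coordinates the surface has the form $\bar\zeta_1=\Gamma_{\zeta_1}$, $\zeta_2=-\Gamma_{\bar\zeta_2}$. The function $\Gamma(\zeta_1,\bar\zeta_2)$ is even in each variable and of order at least four. Up to terms at least quadratic in $\Gamma$ and terms of degree above $2\nu$, the restriction of $H$ is

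$$\big(n\zeta_1\partial_{\zeta_1}-m\bar\zeta_2\partial_{\bar\zeta_2}\big)\Gamma+K_1\zeta_1^{2m}\bar\zeta_2^{2n}.$$

The operator here annihilates no monomial of $\Gamma$ of degree below $2\nu$. So (13) forces $\Gamma$ to have order at least $2\nu$. The operator does annihilate $\zeta_1^{2m}\bar\zeta_2^{2n}$. Since $\zeta_1^2=8nU$ and $\bar\zeta_2^2=8mV$ to leading order, we conclude that

$$K_1(8n)^m(8m)^n=-8R_{n,m}.$$

Now use the canonical pairs

$$\psi=2m\phi_1-2n\phi_2,\quad J=\frac{I_1}{2m};\qquad \chi=\frac{\phi_2}m,\quad\Lambda=nI_1+mI_2 .$$

In these variables $K_0=\Lambda-J\Lambda/(nm)+2J^2+O(h^3)$. Solve $H=h$ as $\Lambda=-\mathcal K(J,\psi,\chi)$. Then $\mathcal K$ is the Hamiltonian of the motion on the energy level, with time $\chi$, which gains $2\pi$ per period.

By (9), along our orbits

$$\frac{I_1}{8n}=\frac{em^2}{32}+O(e^2),\qquad\frac{I_2}{8m}=\frac{en^2}{32}+O(e^2).$$

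Also $\phi_j=\theta_j-\pi/2+O(e)$. Hence, modulo $2\pi$, $\psi=O(e)$ on brake orbits and $\psi=\pi+O(e)$ on loop orbits. Writing $\Delta=R_{n,m}m^{2m}n^{2n}(e/32)^\nu$, we obtain

$$\mathcal K_{JJ}=4+O(e),\qquad\mathcal K_{J\psi}=O(e^{\nu-1}),\qquad\mathcal K_{\psi\psi}=\pm16\Delta+O(e^{\nu+1}).$$

After rescaling $\delta J$ by $e^{\nu/2}$, the variational matrix $\mathcal M(\chi)$ is traceless and of size $O(e^{\nu/2})$. The Picard series gives the trace of the monodromy matrix as

$$2-\det\int_0^{2\pi}\mathcal M\,d\chi+O(e^{3\nu/2})=2\mp256\pi^2\Delta+O(e^{\nu+1}).$$

This is (8). It remains to evaluate $R_{n,m}$.

### 3.4 The 1:m resonances

Write $G=g(U)V+g_2(U)V^2+\cdots$ and $D=nU\,d/dU$. The part of (7) linear in $V$ is

$$(D-m)g=U+g^2 .$$

The substitution $g=-DY/Y$ turns this into $D(m-D)Y=UY$. The coefficients of $Y$ satisfy

$$Y_0=1,\qquad nj(m-nj)Y_j=Y_{j-1}.$$

For $n=1$ the recursion fails at $j=m$, and the unmatched term is $Y_{m-1}U^m$. Hence $R_{1,m}=Y_{m-1}=((m-1)!)^{-2}$. This is the classical factor in the width of the $m$-th Mathieu instability interval [18].

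### 3.5 The 2:m resonances

Now $n=2$ and $m=2k+1$, so all the $Y_j$ are defined. The part of (7) quadratic in $V$ is

$$(D-2m-4g)g_2=Ug'^2-R_{2,m}U^m+O(U^{m+1}).$$

After multiplication by $Y^4$, the left side becomes $(D-2m)(Y^4g_2)$, which has no term in $U^m$. Therefore

$$R_{2,m}=[U^{m-1}]\,w^2,\qquad w=Y^2g' .$$

Differentiating the equation for $g$ gives $(D+2-m)w=Y^2$. So, if $Y^2=\sum q_jU^j$, the coefficients of $w$ are $w_j=q_j/(2j+2-m)$.

The function $U^{-m/4}Y$ solves $D^2\eta=(m^2/4-U)\eta$. Its square $f$ therefore solves $D^3f=(m^2-4U)Df-4Uf$, which means

$$j(m-j)(m-2j)\,q_j=(m+1-2j)\,q_{j-1},\qquad q_0=1 .$$

It follows that $q_j=0$ for $k<j<m$, and that $q_k=((m-2)!!)^{-2}$. Only one product contributes to $[U^{2k}]w^2$, and

$$R_{2,m}=w_k^2=q_k^2=((m-2)!!)^{-4}.$$

### 3.6 The 3:4 resonance

For $n=3$ and $m=4$, recursion (7) gives the following values of $G_{jk}$.

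| | $j=1$ | $j=2$ | $j=3$ | $j=4$ |
|---|---|---|---|---|
| $k=1$ | $-1$ | $1/2$ | $-1/5$ | $13/160$ |
| $k=2$ | $-1/5$ | $3/5$ | $-3/5$ | $191/400$ |
| $k=3$ | $-2/45$ | $89/225$ | $-208/225$ | |

The coefficient of $U^4V^3$ is $-899/100$ in $UG_U^2$ and $689/75$ in $VG_V^2$. Their sum is $59/300$. This completes the proof of Theorem 3. ∎

## 4 Orbits beyond the escape energy

The bound (5) diverges as $e\to1$. At higher energies an orbit can stay in one quadrant for an arbitrarily long time, near a Lyapunov orbit. We show that an orbit without rest points can do so only by crossing itself many times.

Consider a linear system

$$\xi_i'=k_i(s)\,\xi_{i+1},\qquad i\in\mathbb Z/4, \tag{14}$$

with continuous positive coefficients. Put $\xi^*=(\xi_1,-\xi_2,\xi_3,-\xi_4)$. Call a vector *definite* if its entries are all $\ge0$ or all $\le0$. The next lemma is an elementary quantitative version of the sign properties in [16].

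**Lemma 4.** *Let $\xi$ be a nonzero solution of (14).*

*(a) If $\xi(s_0)$ is definite, then for $s>s_0$ all entries of $\xi(s)$ have that sign strictly. The same holds for $\xi^*$ and $s<s_0$.*

*(b) Suppose that on an open interval all $k_i\ge\kappa>0$, $\xi_1$ has no zero, and neither $\xi$ nor $\xi^*$ is ever definite. Then the interval is shorter than $35/\kappa$.*

*Proof.* (a) All terms of the Picard series have the same sign, and the first four reach every entry. The vector $\xi^*$ solves a system of the same form in reversed time.

(b) By Rolle's theorem, $\xi_4$, $\xi_3$ and $\xi_2$ have at most one, two and three zeros. So the interval splits into at most seven pieces on which no entry vanishes. Let $(0,l)$ be one of them.

On this piece each $|\xi_i|$ is monotone. Neither $\xi$ nor $\xi^*$ is definite, so both directions of monotonicity occur. Choose $i$ with $|\xi_i|$ decreasing and $|\xi_{i+1}|$ increasing. Normalize so that $|\xi_{i+1}(l/2)|=1$, and put $\rho(s)=\min(s,l-s)$. Then

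$$|\xi_i(s)|\ge\kappa\int_s^l|\xi_{i+1}|\ge\kappa\rho(s).$$

For every $j$, $|\xi_j(s)|$ is at least $\kappa$ times the integral of $|\xi_{j+1}|$ over one of $(0,s)$ and $(s,l)$. Three further steps around the cycle give $|\xi_{i+1}|\ge(\kappa\rho)^4/24$. At $s=l/2$ this yields $(\kappa l/2)^4\le24$, so $l<5/\kappa$. ∎

**Proposition 5.** *For every $M>0$ there are constants $d,d_0$, depending only on $M,\omega_1,\omega_2$, with the following property. Let a solution of (1) on $[-\ell,\ell]$ satisfy $0<x,y\le M$ for $|t|<\ell$, and $xy=0$ at $t=\pm\ell$. Suppose it has no rest point and at most $N$ self-intersections. Then*

$$\ell\le d_0+(N+2)\,d .$$

*Proof.* **Step 1: comparison with reflections.** For $|\lambda|<\ell$ and $0\le s<\ell-|\lambda|$, write $x_\pm=x(\lambda\pm s)$ and $y_\pm=y(\lambda\pm s)$. Put

$$u=\log\frac{x_+}{x_-},\qquad v=\log\frac{y_+}{y_-},\qquad p=x_+x_-,\qquad r=y_+y_- .$$

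A point $(\lambda,s)$ with $s>0$ and $u=v=0$ is a self-intersection. We have $pu_s=\dot x_+x_-+x_+\dot x_-$, and (1) gives

$$(pu_s)_s=2pr\sinh v,\qquad(rv_s)_s=2pr\sinh u .$$

For fixed $\lambda$, the vector $\xi=(u,\,pu_s,\,v,\,rv_s)$ therefore solves (14), with coefficients

$$\frac1p,\qquad 2pr\,\frac{\sinh v}v,\qquad\frac1r,\qquad 2pr\,\frac{\sinh u}u .$$

Its initial value is $(0,2x\dot x,0,2y\dot y)$ at time $\lambda$. This is nonzero because there is no rest point. Since $u=0$ at $s=0$, Lemma 4(a) shows that $\xi^*$ is never definite for $s>0$.

**Step 2: the sign is determined by $\lambda$.** We claim that

$$\xi\le0\text{ is impossible if }\lambda\le0,\qquad \xi\ge0\text{ is impossible if }\lambda\ge0 . \tag{15}$$

Let $\lambda\le0$ and suppose $\xi\le0$ for some $s$. From then on, all entries are negative and decreasing. As $s\to\ell-|\lambda|$ we have $\lambda-s\to-\ell$, so one coordinate, say $x_-$, tends to zero. Since $u<0$, also $x_+\to0$. Hence $pu_s\to0$, which is impossible for a negative decreasing function. The second claim is symmetric.

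In particular, $\xi$ is never definite when $\lambda=0$.

Now suppose $u=u_s=0$ at some $s>0$. Since $\xi^*$ is not definite, $vv_s>0$, and so $\xi$ is definite. By (15),

$$\text{at a multiple zero }s>0\text{ of }u(\lambda,\cdot),\text{ we have }\lambda v<0. \tag{16}$$

The vector $\xi$ is also definite at $s=0$ whenever $u_s(\lambda,0)=0$.

**Step 3: bounds on the coefficients.** The function $P=\dot x/x$ satisfies $\dot P\le M^2-P^2$. If $|P|>M+1$ at some time, then $P$ blows up within less than one unit of time, forwards or backwards. Hence $|\dot x/x|\le M+1$ for $|t|\le\ell-1$, and likewise for $y$.

Let $\omega=\min(\omega_1,\omega_2)$. Every subinterval of length $2\pi/\omega$ contains a point where $y\ge\omega_1/2$, since otherwise $x$ would vanish there by Sturm comparison. Likewise it contains a point where $x\ge\omega_2/2$. With $d_0=1+\pi/\omega$, it follows that

$$x,y\ge\mu:=\frac\omega2\exp\Big(-\frac{(M+1)\pi}\omega\Big)\qquad\text{for }|t|\le\ell-d_0 .$$

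Set

$$\kappa=\min(M^{-2},2\mu^4),\qquad d=35/\kappa,\qquad s_*=\ell-d_0-d .$$

We may assume $s_*>0$. For $|\lambda|\le d$ and $s\le s_*$, all coefficients in Step 1 are at least $\kappa$.

For such $\lambda$, suppose $u(\lambda,s_0)=0$ with $0<s_0\le s_*$. By Lemma 4(a), $\xi$ is not definite anywhere on $[0,s_0)$. Step 2 and Lemma 4(b) then give:

> (∗) The zeros of $u(\lambda,\cdot)$ in $[0,s_0)$, including $s=0$, are simple. Consecutive zeros in $[0,s_0]$ are less than $d$ apart.

**Step 4: reflections without zeros.** By (1), the vector

$$\big(\dot x/x,\ x\ddot x-\dot x^2,\ \dot y/y,\ y\ddot y-\dot y^2\big)$$

also solves (14), as a function of $t$. Its coefficients are $x^{-2}$, $2x^2y^2$, $y^{-2}$ and $2x^2y^2$, and they are at least $\kappa$ on $[-d,d]$.

If $\dot x\dot y<0$ throughout $[-d,0]$, this vector would contradict Lemma 4(b). So $\dot x\dot y\ge0$ at some $\lambda_-\in[-d,0]$, and likewise at some $\lambda_+\in[0,d]$.

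At $\lambda=\lambda_\pm$ the vector $\xi$ of Step 1 is definite at $s=0$. Hence $\lambda_-<0<\lambda_+$, and $u(\lambda_\pm,\cdot)$ has no positive zero.

**Step 5: each zero yields a self-intersection.** Fix an integer $j\ge1$ with $jd<s_*$. Let $\mathcal U_j$ be the set of $\lambda\in[\lambda_-,\lambda_+]$ for which $u(\lambda,\cdot)$ has a $j$-th positive zero $s_j(\lambda)\le s_*$, and this zero is simple.

By (∗), $s_j<jd$ and all earlier zeros are simple. The implicit function theorem shows that $\mathcal U_j$ is open and that $s_j$ is continuous. The set does not contain $\lambda_\pm$. It contains $0$, by Step 2 and Lemma 4(b). Let $(\lambda',\lambda'')$ be its component containing $0$.

Choose $\lambda_k\downarrow\lambda'$ such that $s_j(\lambda_k)$ converges to some $s'\le jd$. There are two cases.

- If $s'>0$, it is a zero of $u(\lambda',\cdot)$. Were it simple, all zeros in $[0,s']$ would be simple by (∗) and would persist for nearby $\lambda$. Then $s'$ would be the $j$-th positive zero, so $\lambda'\in\mathcal U_j$, which is false. Thus $s'$ is a multiple zero, and (16) gives $v(\lambda',s')>0$.
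- If $s'=0$, Rolle's theorem gives $u_s(\lambda',0)=0$, that is, $\dot x(\lambda')=0$. By (15), $\dot y(\lambda')>0$. Hence $v_s>0$ near $(\lambda',0)$, while $v(\lambda,0)=0$.

In both cases $v(\lambda_k,s_j(\lambda_k))>0$ for large $k$. In the same way, $v(\lambda,s_j(\lambda))<0$ for some $\lambda$ close to $\lambda''$. By continuity, $v$ vanishes at some point $(\lambda,s_j(\lambda))$, and this point is a self-intersection.

The pair of times $\lambda\pm s$ determines $(\lambda,s)$, and hence $j$. Different values of $j$ therefore give different self-intersections. It follows that $(N+1)d\ge s_*$, which is the assertion. ∎

*Proof of Theorem 1.* (a) A loop orbit has no rest point, so it is an immersed closed curve in the $(x,y)$ plane.

All its self-intersections are transversal. Indeed, by conservation of energy, two parallel velocities at the same point are equal or opposite. Equal velocities contradict the minimality of $T$. Opposite velocities produce a rest point halfway between the two times, by time reversal.

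The number of self-intersections is therefore finite and locally constant on $\mathcal C\setminus\{z_0\}$. This set is connected by Lemma 1, so the number is a constant $N$. At exact resonance, the orbits divided by $\sqrt e$ converge in $C^1$, at the birth point, to a Lissajous curve without rest points. Its crossings are transversal by the same argument, and there are $2nm-n-m$ of them [19].

Now fix $\bar h$ and consider the orbits of $\mathcal C$ with $h\le\bar h$. By (11), they satisfy $|x|,|y|\le M$ for some $M$. The axes cut each orbit into at most $2(n+m)$ arcs. After a reflection and a time shift, Proposition 5 applies to each arc. Hence

$$T_1\le T\le4(n+m)\big(d_0+(N+2)d\big).$$

The energy integral also bounds the velocities, and so bounds $E_1$ and $E_2$ along these orbits. Limits of their parameters $(A,B,L)$ therefore lie in $\Omega$. Thus $\mathcal C\cap\{h\le\bar h\}$ is compact.

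By Lemma 2, $h$ is unbounded on $\mathcal C$. Since $\mathcal C$ is connected, $h$ takes every value above $h_0$.

(b) If $h+T$ were bounded on the brake family, the same compactness argument would contradict Lemma 2. By (5), $T$ is bounded whenever $\sup h<h_{esc}$. So $\sup h\ge h_{esc}$, and connectedness gives the claim.

(c) On either family, $T$ or $h$ is unbounded. By (6), $\sup T\ge T_1+T_2$ in both cases. At the birth point $4L=\max(T_1,T_2)$, so connectedness gives all intermediate periods. ∎

## 5 Discussion and conclusions

We have shown that the loop families of this potential have no maximal energy, whatever the resonance and the frequencies. In particular, the energies reported in [6] for F12U, F13U and F34U are not upper limits of these families. They may mark turning points, or points where a strongly unstable orbit was lost numerically. Our proof does not distinguish between these possibilities.

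The bounds (4) and (5) contain no fitted constants and hold in every resonance. They are less precise than a polynomial fitted to one family on a fixed range. Such a fit cannot be extrapolated, however, since (6) shows that the amplitudes grow like $\sqrt h$.

The families F12U, F13U, F23U and F34U were reported in [6] to become stable below $h=0.000129$, $0.00143$, $0.00045$ and $0.0059$, respectively. Theorem 3 shows that they are unstable at all sufficiently small positive energies. At those four energies the leading term of $\mathrm{S.I.}-2$ lies between $2\times10^{-8}$ and $2\times10^{-7}$, which suggests that the reported transitions reflect limited numerical precision.

Two questions remain open. The first is which brake families cross the escape energy. Proposition 5 does not apply to an arc through a rest point, and the $1:1$ straight-line family shows that the period can then diverge at finite energy. The second is whether $R_{n,m}>0$ in every resonance. By (8), this would imply that in each resonance the brake family is born stable and the loop family unstable.
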